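\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bbP{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\lc{\lesssim}
\def\gc{\gtrsim}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\id{{\rm id}}

\begin{document}
\title[Weighted restriction for Gaussian images]{Weighted Fourier restriction for Gaussian images of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted $L^2$ estimates for the Fourier extension operator of a measure. For the Brownian image of an arbitrary measure, and for suitable small $C^1$ deformations of an arbitrary measure, we determine up to a logarithmic factor all weights for which such an estimate holds. This gives the optimal range of the $L^2$ restriction theorem, apart from the endpoint, for Kahane's Salem measures. It also gives closed $C^1$ hypersurfaces in every dimension which satisfy the $L^2$ estimate in the whole range of the restriction conjecture. We find the best exponents for $C^m$ deformations, $1\le m\le2$, and for $C^m$ curves. For Ahlfors--David regular measures the logarithm cannot be removed.
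\end{abstract}
\maketitle

\section{Introduction}

Given a compactly supported Borel probability measure $\mu$ on $\R^d$, the $L^2$ restriction problem asks for which $q$ one has
\begin{equation}\label{ext}
\|\widehat{f\mu}\|_{L^q(\R^d)}\lc\|f\|_{L^2(\mu)}.
\end{equation}
Call $\mu$ {\it $\alpha$-upper regular} if $\mu(B(x,\rho))\lc\rho^\alpha$ for all balls. If in addition $|\widehat\mu(\xi)|\lc|\xi|^{-\alpha/2}$, then the Stein--Tomas method gives \eqref{ext} for $q\ge 4d/\alpha-2$. This is due to Mockenhaupt \cite{Mo} and Mitsis \cite{Mi}, and at the endpoint to Bak and Seeger \cite{BS}. Examples of Hambrook and \L aba \cite{HL} and Chen \cite{Ch} show that in general nothing better follows from these hypotheses. See \cite{CFO1}, \cite{CFO2} for refinements using more information about $\mu$.

If the support of $\mu$ has Hausdorff dimension $\alpha$, then \eqref{ext} requires $q\ge2d/\alpha$. Mockenhaupt suggested that this much larger range might be attained by suitable Salem measures. Chen and Seeger \cite{CS} confirmed this for $\alpha=d/n$, $n=2,3,\dots$, and Shmerkin and Suomala \cite{SS} treated some cases in low dimensions. \L aba and Wang \cite{LW} obtained the range $q>2d/\alpha$ for every $\alpha$, with Cantor sets built from Bourgain's $\Lambda(p)$ sets \cite{B1}. For the Salem measures of Kahane \cite{Ka}, which are images under Brownian motion, the optimal range seems to have been unknown.

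We show that the optimal range is a general feature of rough random images, and that much more than \eqref{ext} is true for them. By a {\it weight} we mean a nonnegative Radon measure $w$ on $\R^d$. Let $\cN(\mu,w)\in[0,\infty]$ be the best constant in
\[
\int|\widehat{f\mu}|^2\,dw\le\cN(\mu,w)\int|f|^2\,d\mu .
\]
For any measure $w$ put $w^*(r)=\sup_\xi w(B(\xi,r))$. Testing on modulated indicator functions of balls shows that
\begin{equation}\label{lower}
\cN(\mu,w)\gc\sup_{r\ge1}\,\mu^*(1/r)\,w^*(r).
\end{equation}

\smallskip
\noindent{\bf Definition.} {\it The measure $\mu$ is {\rm ball controlled} if there are $C$ and $b$ such that for every weight $w$,}
\begin{equation}\label{upper}
\cN(\mu,w)\le C\sup_{r\ge1}\,\log^b(e+r)\,\mu^*(1/r)\,w^*(r).
\end{equation}

For such a measure the weighted problem is solved up to the logarithm. If it is also $\alpha$-upper regular, then \eqref{ext} holds for all $q>2d/\alpha$, see \S\ref{sec:conseq}. The sphere is not ball controlled, because of Knapp's example.

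Let $B^H:\R^k\to\R^d$ be fractional Brownian motion of index $H\in(0,1)$. Thus $B^H(0)=0$, and the coordinates are independent centered Gaussian fields whose increments have variance $|t-t'|^{2H}$.

\begin{theoremx}\label{thmA}
Let $\nu$ be any compactly supported Borel probability measure on $\R^k$. Almost surely, the image measure $\mu=B^H_*\nu$ has the following properties.

(i) $\mu$ is ball controlled.

(ii) If $\nu$ is $\alpha$-upper regular, $0<\alpha\le Hd$, then \eqref{ext} holds for all $q>2Hd/\alpha$. If $\nu$ is not $\beta$-upper regular for any $\beta>\alpha$, then \eqref{ext} fails for all $q<2Hd/\alpha$.
\end{theoremx}

For example, the occupation measure of a Brownian path in $\R^d$, $d\ge2$, on the time interval $[0,1]$ satisfies \eqref{ext} for $q>d$. The Stein--Tomas method gives $q>2d-2$.

The same behavior can be produced without changing the bi-Lipschitz geometry of a measure. For real $m\ge1$ we denote by $C^m$ the class of $C^{\lfloor m\rfloor}$ maps whose top derivatives are H\"older of order $m-\lfloor m\rfloor$.

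\begin{theoremx}\label{thmB}
Let $\nu$ be any compactly supported Borel probability measure on $\R^d$, and let $\eta>0$.

(i) There is a $C^1$ diffeomorphism $\Phi$ of $\R^d$ with $\|\Phi-\id\|_{C^1}<\eta$ such that $\mu=\Phi_*\nu$ is ball controlled. If $\nu$ is $\alpha$-upper regular, $0<\alpha\le d$, then $\mu$ satisfies \eqref{ext} for $q>2d/\alpha$, and $|\widehat\mu(\xi)|\lc|\xi|^{-\alpha/2}\log^b(e+|\xi|)$ for some $b$.

(ii) Let $1<m\le2$ and let $\nu$ be $\alpha$-upper regular, $0<\alpha<d$. There is a $C^m$ diffeomorphism $\Phi$ with $\|\Phi-\id\|_{C^m}<\eta$ such that $\Phi_*\nu$ satisfies \eqref{ext} for
\[
q>q(\alpha,m):=2+\frac{2m(d-\alpha)}{\alpha}.
\]

(iii) For all $m$ and $\alpha$ as in (ii) there is an $\alpha$-upper regular $\nu$, with support of Hausdorff dimension $\alpha$, such that no image of $\nu$ under a $C^m$ diffeomorphism satisfies \eqref{ext} for any $q<q(\alpha,m)$.
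\end{theoremx}

\noindent{\it Remarks.}

(i) We have $q(\alpha,1)=2d/\alpha$ and $q(\alpha,2)=4d/\alpha-2$. The two exponents discussed above are therefore the ends of one scale, indexed by smoothness.

(ii) Let $\nu$ be normalized surface measure on the sphere. We obtain a closed $C^1$ hypersurface, arbitrarily close to the sphere, whose surface measure satisfies \eqref{ext} for all $q>2d/(d-1)$. This is the whole range of Stein's restriction conjecture, and it is reached with $L^2$ data. Nothing follows for the sphere itself.

(iii) For this hypersurface and weights supported in $B(0,R)$, $R\ge2$, we get
\[
\cN(\mu,w)\lc\log^bR\,\sup_{1\le r\le R}r^{1-d}w^*(r)\lc\log^bR\,\sup_Tw(T),
\]
where $T$ runs over the tubes of width one in any single direction. This is a strong form of the Mizohata--Takeuchi inequality, with logarithmic loss. In contrast, Cairo \cite{Ca} showed that the lossless inequality fails for all nonplanar $C^2$ hypersurfaces, and Cairo and Zhang \cite{CZ} found convex hypersurfaces with a power loss.

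(iv) If $\nu$ is {\it Ahlfors--David regular}, i.e.\ $\nu(B(x,\rho))\approx\rho^\alpha$ for $x\in\supp\nu$ and $\rho\le1$, then so is $\Phi_*\nu$. Mitsis's question, recalled in \cite{CS}, asks for such measures with Fourier decay exactly $|\xi|^{-\alpha/2}$. We do not settle it, since our decay estimate contains a logarithm. Fourier decay for random diffeomorphic images on the line was studied earlier by Ekstr\"om \cite{Ek}.

\medskip

For curves we can treat every degree of smoothness below the classical one.

\begin{theoremx}\label{thmC}
Let $1\le m<d$. There is a regular $C^m$ curve in $\R^d$ whose arclength measure satisfies \eqref{ext} for all
\[
q>2\sum_{j=1}^d\min(j,m).
\]
No regular $C^m$ curve satisfies \eqref{ext} for $q$ below this number.
\end{theoremx}

As $m\to d$ the exponent tends to $d(d+1)$, which is the exponent for smooth nondegenerate curves \cite{Chr}, \cite{Dr}.

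Chen and Seeger \cite[\S4]{CS} showed that Ahlfors--David regular measures never satisfy \eqref{ext} with $q=2d/\alpha$. Their test function is $f=1$, which does not exclude a weak type estimate. The next result does.

\begin{theoremx}\label{thmD}
Let $\mu$ be Ahlfors--David regular of dimension $\alpha\in(0,d)$. Then $f\mapsto\widehat{f\mu}$ is not bounded from $L^2(\mu)$ to $L^{2d/\alpha,\infty}(\R^d)$. In particular \eqref{upper} fails for $b=0$.
\end{theoremx}

The positive results come from one estimate, Theorem \ref{main}. As in \cite{SS}, we write $\mu$ as the limit of a martingale of measures with spatially independent increments. Each increment satisfies an inequality of restricted isometry type, as in compressed sensing \cite{RV}, \cite{B2}. Its proof uses Maurey's sampling method and a level set decomposition which we take from Haviv and Regev \cite{HR}. The inequality involves only the Wiener norm of a function, and each increment is essentially band limited. These two facts let us add up the scales for all weights at once.

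\smallskip
{\it Notation.} We put $e(u)=e^{2\pi iu}$ and $\widehat\la(\xi)=\int e(-x\cdot\xi)\,d\la(x)$, and $\|\la\|$ is the total variation. Constants in $\lc$ may depend on the measures and on the realization of the random fields. They never depend on $w$, $f$ or the scale index $n$. We often use that $w^*(Tr)\lc T^dw^*(r)$ for $T\ge1$.

\smallskip
{\it Structure of the paper.} The main estimate is proved in \S\ref{sec:main} and applied in \S\ref{sec:appl}. The negative results are in \S\ref{sec:opt}.

\section{Gaussian perturbations}\label{sec:main}

\subsection{\it Assumptions and the main estimate}
Let $\nu$ be a Borel probability measure on a compact set $K\subset\R^k$. Let $X_0,X_1,\dots$ be independent random continuous maps from $K$ to $\R^d$, with the following properties.
\begin{enumerate}
\item[(a)] For $n\ge1$, $X_n$ is a centered Gaussian field, and the covariance matrix $\Sigma_n$ of $X_n(t)$ does not depend on $t$. Its least eigenvalue $\delta_n^2$ satisfies $\delta_n\gc2^{-n^2}$, and $\sum_n\operatorname{tr}\Sigma_n<\infty$.
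\item[(b)] For $n\ge1$, $X_n(t)$ and $X_n(t')$ are uncorrelated if $|t-t'|\ge2^{-n}$.
\item[(c)] Almost surely $S_n=X_0+\dots+X_n$ converges uniformly to a map $X$.
\end{enumerate}
Let $\gamma_n$ be the centered Gaussian measure with covariance $\sum_{j>n}\Sigma_j$, and put
\[
\mu=X_*\nu,\qquad \mu_n=((S_n)_*\nu)*\gamma_n,\qquad \Delta_n=\mu_n-\mu_{n-1},\qquad R_n=n/\delta_{n+1}.
\]
Almost surely $\mu_n\to\mu$ weakly. Moreover
\begin{equation}\label{band}
|\widehat\mu_n(\zeta)|,\ |\widehat\mu_{n-1}(\zeta)|\le\exp(-2\pi^2\delta_{n+1}^2|\zeta|^2).
\end{equation}
Let $\ka_n$ be the largest $\nu$-measure of a dyadic cube of side $2^{-n}$. Then $\ka_n\gc2^{-kn}$.

\begin{theorem}\label{main}
Almost surely there is $n_1$ such that, for all $n\ge n_1$ and all weights $w$,
\begin{equation}\label{mainest}
\cN(\mu,w)\lc\cN(\mu_n,w)+\sum_{j>n}j^{11}\ka_j\,w^*(R_j).
\end{equation}
Moreover $\cN(\mu_{n_1},w)\lc w^*(1)$.
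\end{theorem}

We work with the dual formulation. The number $\cN(\mu,w)$ is also the best constant in
\begin{equation}\label{dual}
\int|\widehat{hw}|^2\,d\mu\le\cN(\mu,w)\int|h|^2\,dw,
\end{equation}
for bounded Borel functions $h$ with compact support. It is monotone in $\mu$ and invariant under translations of $\mu$.

\subsection{\it Approximation by short exponential sums}
Fix a large $n$, and put $J=kn$ and $D=B(0,n)$. Let $\mathcal A$ be the class of all $g=\widehat\la$, where $\la$ is a complex measure on $[-R_n,R_n]^d$ with $\|\la\|\le1$. In this subsection and the next, $C$ and $C_0$ are nonrandom.

\begin{lemma}\label{nets}
For $0\le j\le J$ there is a family $\cG_j$ of at most $\exp(Cn^24^j)$ continuous functions with the following property. For every $g\in\mathcal A$ there is $g_j\in\cG_j$ such that
\[
\sup_D|g-g_j|\le d_j:=C_0\,n2^{-j}.
\]
\end{lemma}

\begin{proof}
Let $g=\widehat\la\ne0$ and $s=4^j$. Choose $\xi_1,\dots,\xi_s$ independently with law $|\la|/\|\la\|$, and put $c_i=\|\la\|\frac{d\la}{d|\la|}(\xi_i)$. Then
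\[
G(x)=s^{-1}\sum_{i=1}^s c_i\,e(-x\cdot\xi_i)
\]
has expectation $g(x)$. Both $g$ and $G$ are Lipschitz with constant $CR_n$. Since $\log R_n\le Cn^2$, the ball $D$ has a $2^{-J}R_n^{-1}$-net with at most $e^{Cn^2}$ points. Lemma \ref{conc}(ii) and a union bound over this net show that $\sup_D|g-G|\le Cn2^{-j}$ for some choice of the $\xi_i$.

Now round the $\xi_i$ to a grid of mesh $2^{-J}/n$ and the $c_i$ to a grid of mesh $2^{-J}$. This changes $G$ on $D$ by $O(2^{-J})$, and leaves at most $e^{Cn^2}$ possibilities for each of the $s$ terms.
\end{proof}

We may assume that $C_0\ge1$.

\subsection{\it One step of the martingale}
Divide the dyadic cubes $Q=2^{-n}(v+[0,1)^k)$ into $2^k$ classes according to $v$ modulo $2$. By (b), the restrictions of $X_n$ to the cubes of one class are independent. For a bounded Borel function $F$ put
\[
Y_Q(F)=\int_Q(F*\gamma_n)(S_n(t))\,d\nu(t).
\]
Conditionally on $X_0,\dots,X_{n-1}$, the $Y_Q(F)$ in one class are independent, and $|Y_Q(F)|\le\nu(Q)\|F\|_\infty$. The sum over all $Q$ equals $\int F\,d\mu_n$, and its conditional expectation is $\int F\,d\mu_{n-1}$.

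Applying Lemma \ref{conc}(i) in each class, we obtain the following. For nonrandom $F\ge0$, $0<\eps\le1$ and $t>0$, the inequality
\begin{equation}\label{chern}
\Big|\int F\,d\Delta_n\Big|\le\eps\int F\,d\mu_{n-1}+2^{k+1}\eps^{-1}\ka_n\|F\|_\infty\,t
\end{equation}
fails with probability at most $2^{k+1}e^{-t}$.

\begin{lemma}\label{rip}
Almost surely the following holds for all sufficiently large $n$. If $\la$ is a complex measure supported in a cube of side $2R_n$, then
\[
\Big|\int|\widehat\la|^2\,d\Delta_n\Big|\le Cn^{-2}\int|\widehat\la|^2\,d\mu_{n-1}+Cn^{11}\ka_n\|\la\|^2 .
\]
\end{lemma}

\begin{proof}
Translating $\la$ does not change $|\widehat\la|$. By homogeneity it therefore suffices to consider $g=\widehat\la\in\mathcal A$. Let $\eps=n^{-2}$, and let $g_0,\dots,g_J$ be as in Lemma \ref{nets}. Let $\Omega_j$ be the set of $x\in D$ for which $j$ is the first index with $|g_j(x)|\ge d_j/\eps$. Put
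\[
F_j=|g_j|^2\,\mathbf 1_{\Omega_j},\qquad F=\sum_{j=0}^JF_j .
\]
On $\Omega_j$ we have $|g-g_j|\le\eps|g_j|$. On the part of $D$ outside all $\Omega_j$ we have $|g|\le2d_J/\eps$. Hence
\begin{equation}\label{approx}
F\le4|g|^2,\qquad \big||g|^2-F\big|\le3\eps F+4d_J^2\eps^{-2}\quad\text{on }D .
\end{equation}
If $j\ge1$, then on $\Omega_j$
\[
|g_j|\le|g_{j-1}|+d_{j-1}+d_j\le5d_j/\eps .
\]
The same bound holds for $j=0$, since $|g_0|\le1+d_0$. Thus $\|F_j\|_\infty\le Cn^24^{-j}\eps^{-2}$.

The function $F_j$ is determined by $g_0,\dots,g_j$. As $g$ ranges over $\mathcal A$, it therefore ranges over a nonrandom family of at most $\exp(Cn^24^j)$ functions. Apply \eqref{chern} to each member, with $t$ a large multiple of $n^24^j$. Except with probability $Ce^{-n}$ we get
\[
\Big|\int F_j\,d\Delta_n\Big|\le\eps\int F_j\,d\mu_{n-1}+Cn^4\eps^{-3}\ka_n
\]
for all $j\le J$ and all $g\in\mathcal A$. By the Borel--Cantelli lemma this holds almost surely for all large $n$. Summing in $j$ gives
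\begin{equation}\label{Fest}
\Big|\int F\,d\Delta_n\Big|\le\eps\int F\,d\mu_{n-1}+Cn^{11}\ka_n .
\end{equation}

By (c), the maps $S_n$ are almost surely uniformly bounded. So for large $n$ both $\mu_n$ and $\mu_{n-1}$ give mass at most $Ce^{-cn^2}\le C\ka_n$ to the complement of $D$, where $F=0$ and $|g|\le1$. Also $d_J^2\eps^{-2}\le Cn^6\ka_n$. By \eqref{approx},
\[
\Big|\int|g|^2\,d\Delta_n\Big|\le\Big|\int F\,d\Delta_n\Big|+3\eps\int F\,d(\mu_n+\mu_{n-1})+Cn^6\ka_n .
\]
Now use \eqref{Fest} for the first term and for $\int F\,d\mu_n$, and then use $F\le4|g|^2$.
\end{proof}

\subsection{\it Proof of Theorem \ref{main}}
Choose $n_1$ so that Lemma \ref{rip} holds and $R_n\ge1$ for all $n\ge n_1$. For every finite signed measure $\sigma$,
\[
\int|\widehat{hw}|^2\,d\sigma=\iint h(\xi)\overline{h(\xi')}\,\widehat\sigma(\xi-\xi')\,dw(\xi)\,dw(\xi').
\]
Together with \eqref{band} and Schur's test, this gives $\cN(\mu_{n_1},w)\lc w^*(1)$.

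We claim that for $n>n_1$,
\begin{equation}\label{rec}
\cN(\mu_n,w)\le(1+Cn^{-2})\,\cN(\mu_{n-1},w)+Cn^{11}\ka_nw^*(R_n).
\end{equation}
Tile $\R^d$ by a grid of cubes $P$ of side $R_n$. Put $h_P=h\mathbf 1_P$ and $g_P=\widehat{h_Pw}$, so that
\[
\int|\widehat{hw}|^2\,d\Delta_n=\sum_{P,P'}\int g_P\overline{g_{P'}}\,d\Delta_n .
\]
If the closures of $P$ and $P'$ are disjoint, then the cubes have distance at least $R_n$. By \eqref{band} and Schur's test, these pairs contribute at most
\[
2\sum_{i\ge0}\exp(-2\pi^24^in^2)\,w^*(2^{i+1}R_n)\,\|h\|^2_{L^2(w)}\le C\ka_nw^*(R_n)\|h\|_{L^2(w)}^2 .
\]

For the other pairs we use the identity
\[
g_P\overline{g_{P'}}=\tfrac14\sum_{l=0}^3i^l|g_P+i^lg_{P'}|^2 .
\]
Here $g_P+i^lg_{P'}=\widehat\la$, where $\la=(h_P+i^lh_{P'})w$ is supported in a cube of side $2R_n$. Put $E=\|h_P\|_{L^2(w)}^2+\|h_{P'}\|_{L^2(w)}^2$. The Cauchy--Schwarz inequality and \eqref{dual} give
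\[
\|\la\|^2\le Cw^*(R_n)E,\qquad \int|\widehat\la|^2\,d\mu_{n-1}\le2\,\cN(\mu_{n-1},w)E .
\]
Apply Lemma \ref{rip} and sum over the pairs. Each $P$ has only $3^d$ neighbors $P'$, so \eqref{rec} follows.

Finally, $|\widehat{hw}|^2$ is bounded and continuous. Hence $\cN(\mu,w)\le\liminf_n\cN(\mu_n,w)$. Since $\prod_n(1+Cn^{-2})<\infty$, iterating \eqref{rec} gives \eqref{mainest}. \qed

\subsection{\it A Fourier decay estimate}

\begin{lemma}\label{decay}
Almost surely, $\sup_{|\xi|\le R_n}|\widehat\Delta_n(\xi)|\lc n\ka_n^{1/2}$ for all large $n$.
\end{lemma}

\begin{proof}
We have $\sum_Q\nu(Q)^2\le\ka_n$. Apply Lemma \ref{conc}(ii) with $t=Cn^2$, in each class of cubes, to the conditionally centered variables $Y_Q(F)$ with $F(x)=e(-x\cdot\xi)$. A union bound and the Borel--Cantelli lemma give the estimate on a $\ka_n$-net of $B(0,R_n)$, for all large $n$. The $\mu_n$ have uniformly bounded first moments, so the functions $\widehat\Delta_n$ are uniformly Lipschitz. This extends the estimate to the whole ball.
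\end{proof}

\section{Fourier restriction and multiplier estimates}\label{sec:appl}

\subsection{\it Consequences of the weighted inequality}\label{sec:conseq}
We identify a set $A\subset\R^d$ with the weight $\mathbf 1_A\,d\xi$. Trivially $\cN(\mu,A)\le|A|$.

\begin{lemma}\label{rearr}
Suppose that $\cN(\mu,A)\lc M^{1-2/q_1}\log^b(e+M)$ for all sets $A$ of measure $M\ge1$. Then \eqref{ext} holds for all $q>q_1$. If $b=0$, then the extension operator maps $L^2(\mu)$ to $L^{q_1,\infty}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2(\mu)}=1$, and let $u$ be the decreasing rearrangement of $|\widehat{f\mu}|$. Then $u\le1$, and $Mu(M)^2\le\sup_{|A|=M}\cN(\mu,A)$. Hence $u(M)\lc M^{-1/q_1}\log^{b/2}(e+M)$ for $M\ge1$.
\end{proof}

\begin{proposition}\label{conseq}
Let $0<s\le d$, and suppose that for all weights $w$,
\begin{equation}\label{power}
\cN(\mu,w)\lc\sup_{r\ge1}r^{-s}\log^b(e+r)\,w^*(r).
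\end{equation}

(i) \eqref{ext} holds for $q>2d/s$.

(ii) Let $\sigma$ be any measure on the unit ball with $\sigma^*(\rho)\le\rho^\beta$ for all $\rho>0$. Then for $R\ge2$,
\[
\int|\widehat{h\sigma}(Rx)|^2\,d\mu(x)\lc R^{-\min(s,\beta)}\log^bR\,\int|h|^2\,d\sigma .
\]

(iii) Let $\chi\in C_c^\infty(\R^d)$, $1\le p<\frac{2d}{2d-s}$, $p\le q\le2$, and $\la>\max\{0,d(\frac1q-\frac12)-\frac{d-s}2\}$. Then
\[
\xi\mapsto\int\chi(\xi-x)|\xi-x|^{\la-s}\,d\mu(x)
\]
is a Fourier multiplier from $L^p$ to $L^q$.
\end{proposition}

\begin{proof}
If $w=A$ and $|A|=M\ge1$, then $w^*(r)\lc\min(M,r^d)$. So $\cN(\mu,A)\lc M^{1-s/d}\log^b(e+M)$, and (i) follows from Lemma \ref{rearr}.

For (ii), let $w$ be the image of $\sigma$ under dilation by $R$. Then $w^*(r)\le\min(1,(r/R)^\beta)$, and we apply \eqref{dual}.

Taking $w$ to be a ball in \eqref{lower} and \eqref{power}, we see that $\mu^*(\rho)\lc_\eps\rho^{s-\eps}$ for all $\eps>0$. By \cite[Corollary 4.2]{CS}, this bound and the $L^p\to L^2(\mu)$ restriction estimate imply the multiplier bound in (iii). That restriction estimate is dual to (i).
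\end{proof}

In the rest of this section, $\varphi=\psi*\psi$, where $\psi\in C_c^\infty(\R^k)$ is real, radial, supported in $B(0,1/2)$, and $\|\psi\|_2=1$. Then $\varphi$ is positive definite, $\varphi(0)=1$, and $\varphi(u)=0$ for $|u|\ge1$.

\subsection{\it Proof of Theorem \ref{thmA}}
We use a standard decomposition of $B^H$ into fields with finite range of dependence. Since $1-\varphi(u)=O(|u|^2)$ and $0<H<1$, scaling gives $c>0$ with
\[
2c\int_0^\infty(1-\varphi(u/r))\,r^{2H-1}\,dr=|u|^{2H}.
\]
Let $Y_n$, $n\in\Z$, be independent centered stationary Gaussian fields from $\R^k$ to $\R^d$, with independent coordinates of covariance $c\int_{1/2}^1\varphi(u/r)r^{2H-1}dr$. Then
\[
\sum_{n\in\Z}2^{-Hn}\big(Y_n(2^nt)-Y_n(0)\big)
\]
has the law of $B^H$. The part with $n\le0$ converges locally uniformly, since its $n$th term has expected supremum $O(2^{(1-H)n})$ on bounded sets. Call this part $X_0$, and put $X_n(t)=2^{-Hn}Y_n(2^nt)$ for $n\ge1$.

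By Lemma \ref{gauss}, assumptions (a)--(c) hold with $\delta_n\approx2^{-Hn}$. The map $X$ differs from our version of $B^H$ by a constant vector, which affects none of the assertions.

With $r=2^{Hn}$ we have $\ka_n\lc\nu^*(r^{-1/H})$ and $w^*(R_n)\lc n^dw^*(r)$. Theorem \ref{main} with $n=n_1$ therefore gives
\begin{equation}\label{fbm}
\cN(\mu,w)\lc\sup_{r\ge1}\,\log^{13+d}(e+r)\,\nu^*(r^{-1/H})\,w^*(r).
\end{equation}

Lemma \ref{gauss} also gives the usual modulus of continuity on bounded sets,
\[
|X(t)-X(t')|\lc|t-t'|^H\log^{1/2}(e+|t-t'|^{-1}).
\]
So the part of $K$ in a ball of radius $r^{-1/H}$ is covered by $O(\log^{k/2H}(e+r))$ sets whose images have diameter at most $1/r$. Thus
\begin{equation}\label{compare}
\nu^*(r^{-1/H})\lc\log^{k/2H}(e+r)\,\mu^*(1/r).
\end{equation}
Part (i) follows from \eqref{fbm} and \eqref{compare}.

If $\nu$ is $\alpha$-upper regular, then \eqref{fbm} implies \eqref{power} with $s=\alpha/H$, and Proposition \ref{conseq} applies. Conversely, testing \eqref{ext} on balls gives $\mu^*(\rho)\lc\rho^{2d/q}$. By \eqref{compare}, $\nu$ is then $\beta$-upper regular for all $\beta<2Hd/q$. This proves (ii). \qed

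\subsection{\it Proof of Theorem \ref{thmB}, parts (i) and (ii)}\label{sec:diffeo}
Let $k=d$ and $1\le m\le2$. From now on the $Y_n$ are independent centered stationary Gaussian fields with independent coordinates of covariance $\varphi$. For a small $\theta>0$ put
\[
X_0(t)=t,\qquad X_n(t)=\theta n^{-2}2^{-mn}Y_n(2^nt).
\]
Fix $\chi\in C_c^\infty$ equal to $1$ near $K$. By Lemma \ref{gauss} and interpolation of H\"older norms,
\[
\|\chi X_n\|_{C^m}\le\theta\,\Xi\,n^{-3/2}\qquad(n\ge1),
\]
where $\Xi$ is almost surely finite and does not depend on $\theta$. Fix $\theta$ so small that, with positive probability, $\sum_{n\ge1}\|\chi X_n\|_{C^m}<\eta$ and $\sum_{n\ge1}\|\nabla(\chi X_n)\|_\infty<1/2$.

Choose a realization with these properties for which Theorem \ref{main} and Lemma \ref{decay} hold. Then $\Phi=\id+\chi\sum_{n\ge1}X_n$ is a $C^m$ diffeomorphism and $\mu=\Phi_*\nu$. All the maps $S_n$ are bi-Lipschitz on $K$ with constant $2$. Also $R_n\approx n^32^{mn}$.

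Let $m=1$. Then $\ka_n\lc\mu^*(2^{-n})$ and $w^*(R_n)\lc n^{3d}w^*(2^n)$. Theorem \ref{main} gives \eqref{upper} with $b=13+3d$. If $\nu$ is $\alpha$-upper regular, then \eqref{power} holds with $s=\alpha$, and \eqref{ext} follows for $q>2d/\alpha$.

To estimate $\widehat\mu(\xi)$ for large $\xi$, choose $n$ with $R_n<|\xi|\le R_{n+1}$. By \eqref{band} and Lemma \ref{decay},
\[
|\widehat\mu(\xi)|\le|\widehat\mu_n(\xi)|+\sum_{j>n}|\widehat\Delta_j(\xi)|\lc n2^{-\alpha n/2}\lc|\xi|^{-\alpha/2}\log^{1+3\alpha/2}|\xi| .
\]

Now let $1<m\le2$. The measures $(S_n)_*\nu$ are uniformly $\alpha$-upper regular, so $\mu_n$ has a density bounded by $C\delta_{n+1}^{\alpha-d}$. By Plancherel's theorem the same number bounds $\cN(\mu_n,A)$, for every set $A$. If $|A|=M$, then \eqref{mainest} yields
\[
\cN(\mu,A)\lc n^{11+2d}\big(2^{mn(d-\alpha)}+2^{-\alpha n}M\big),\qquad n\ge n_1 .
\]
For large $M$, choose $n$ with $2^{n(\alpha+m(d-\alpha))}\approx M$. This gives the hypothesis of Lemma \ref{rearr} with $q_1=q(\alpha,m)$. \qed

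\subsection{\it Proof of Theorem \ref{thmC}, existence}
Let $l=\lfloor m\rfloor$ and $q_0=l(l+1)$, and write $x=(x',x'')\in\R^l\times\R^{d-l}$. We use the following case of the theorem of Christ \cite{Chr} (see also Drury \cite{Dr}). If $\Gamma:[0,1]\to\R^l$ is $C^\infty$ and its first $l$ derivatives are linearly independent at every point, then
\begin{equation}\label{christ}
\|\widehat G\circ\Gamma\|_{L^2[0,1]}\lc\|G\|_{L^p(\R^l)},\qquad p=q_0/(q_0-1).
\end{equation}
For $l=1$ this is Plancherel's theorem.

Let $\nu$ be Lebesgue measure on $[0,1]$, and put
\[
X_0(t)=(t,t^2,\dots,t^l,0,\dots,0),\qquad
X_n(t)=\theta\big(2^{-n^2}Y_n'(2^nt),\ n^{-2}2^{-mn}Y_n''(2^nt)\big).
\]
Here primes denote the two groups of coordinates. By Lemma \ref{gauss}, $X$ is almost surely $C^m$, and $X'$ is $C^\infty$. For small $\theta$ we may choose a realization for which Theorem \ref{main} holds, the first coordinate of $X$ has positive derivative, and \eqref{christ} applies to $\Gamma=X'$. Then $\mu$ is comparable to arclength on a regular $C^m$ curve.

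The measure $\gamma_n$ is a product of isotropic Gaussians $\gamma'_n$ and $\gamma''_n$, with standard deviations $\sigma'\approx2^{-(n+1)^2}$ and $\sigma''\approx n^{-2}2^{-mn}$. By Lemma \ref{gauss}, $|S_n'-X'|\lc\sqrt n\,\sigma'$. Hence the density of $\gamma_n'$ centered at $S_n'(t)$ is at most $Cn^{l/2}$ times the Gaussian density of standard deviation $\sqrt n\,\sigma'$ centered at $X'(t)$. It follows that, for $h\in L^1\cap L^p(\R^d)$,
\[
\int|\widehat h|^2\,d\mu_n\lc n^{l/2}\sup_{y'}\int_0^1\!\!\int\big|\widehat h(X'(t)+y',S_n''(t)+y'')\big|^2\,d\gamma_n''(y'')\,dt .
\]
Let $\mathcal F'$ be the Fourier transform in the first $l$ variables. By the H\"older and Hausdorff--Young inequalities, the inner integral is at most a constant times
\[
(\sigma'')^{-2(d-l)/q_0}\,\|\mathcal F'h(X'(t)+y',\cdot)\|_{L^p(\R^{d-l})}^2 .
\]
Since $p\le2$, Minkowski's inequality and \eqref{christ} show that
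\[
\int|\widehat h|^2\,d\mu_n\lc n^C2^{2mn(d-l)/q_0}\|h\|_p^2 .
\]
If $h$ is supported in a set $A$ of measure $M$, then $\|h\|_p^2\le M^{1-2/q_0}\|h\|_2^2$. So \eqref{mainest} gives
\[
\cN(\mu,A)\lc n^C\big(2^{2mn(d-l)/q_0}M^{1-2/q_0}+2^{-n}M\big),\qquad n\ge n_1 .
\]
Put $q_1=q_0+2m(d-l)=2\sum_j\min(j,m)$, and for large $M$ choose $n$ with $2^{nq_1/2}\approx M$. Both terms in the parentheses are then comparable to $M^{1-2/q_1}$, and Lemma \ref{rearr} applies. \qed

\section{Optimality}\label{sec:opt}

\subsection{\it The exponents in Theorems \ref{thmB} and \ref{thmC}}
For curves we use Knapp's example. Let $\Gamma$ be a regular $C^m$ curve. Choose an orthonormal basis in which $\Gamma^{(j)}(0)$ lies in the span of the first $j$ vectors, for $j\le\lfloor m\rfloor$. By Taylor's formula, $\Gamma([0,\rho])$ lies in a box with sides $O(\rho^{\min(j,m)})$, $1\le j\le d$. The extension of the indicator function of this arc is $\gc\rho$ on a small multiple of the dual box. Thus \eqref{ext} implies
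\[
\rho\cdot\rho^{-\frac1q\sum_j\min(j,m)}\lc\rho^{1/2}\qquad(0<\rho<1),
\]
which completes the proof of Theorem \ref{thmC}.

For Theorem \ref{thmB}(iii) we use an arithmetic version of this example, in the spirit of \cite{HL}. Let $\la$ be an $\alpha$-upper regular probability measure on $[0,1]^d$ whose support has Hausdorff dimension $\alpha$. For $N=2^j$, $j\ge1$, put
\[
\rho=N^{-\frac d{\alpha(m-1)}},\qquad\delta=\rho^m,\qquad\tau=\rho/N .
\]
Then $\delta\le\tau$ and $N^d\delta^\alpha=\rho^\alpha$. Let $\nu_j$ be $\delta^\alpha$ times the sum of the images of $\la$ under the maps $x\mapsto\tau v+\delta x$, $v\in\{0,\dots,N-1\}^d$. Its mass is $\rho^\alpha$.

A ball of radius $r\le\tau$ meets $O(1)$ of these images, so its $\nu_j$-measure is $O(r^\alpha)$. A ball of radius $r\in[\tau,\rho]$ has measure $\lc(r/\rho)^d\rho^\alpha\le r^\alpha$. Hence $\nu=\sum_jj^{-2}\nu_j$ is $\alpha$-upper regular. Its support is compact and has Hausdorff dimension $\alpha$. The normalization of $\nu$ plays no role.

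Let $\Phi$ be a $C^m$ diffeomorphism, $L=D\Phi(0)$ and $\mu=\Phi_*\nu$. Define $f$ by $f\mu=j^{-2}\Phi_*\nu_j$. Then $0\le f\le1$, so $\|f\|^2_{L^2(\mu)}\le j^{-2}\rho^\alpha$. On the part of $\supp\nu_j$ with index $v$ we have
\[
\Phi(x)=\Phi(0)+\tau Lv+O(\delta).
\]
Consequently, for a small $c>0$, we have $|\widehat{f\mu}(\xi)|\gc j^{-2}\rho^\alpha$ whenever
\[
\dist(L^T\xi,\tau^{-1}\Z^d)\le c/\rho,\qquad|\xi|\le c/\delta .
\]
This set has measure $\gc\rho^{-d}(\tau/\delta)^d=\rho^{-(\alpha+m(d-\alpha))}$. Letting $j\to\infty$, we see that \eqref{ext} forces $q\ge q(\alpha,m)$. \qed

\subsection{\it Failure of the weak type endpoint}
We prove Theorem \ref{thmD}. The obstruction is the presence of large parallelepipeds, which is familiar from the theory of $\Lambda(p)$ sets \cite{Ha}.

Suppose that the weak type estimate holds. Fix $r$ with $2<r<2d/\alpha$. Let $U=B(0,c_0)$, where $c_0$ is so small that the Fourier transform of every probability measure on $B(0,2\sqrt d)$ has modulus at least $1/2$ on $U$. Write $\operatorname{Av}$ for the average over $\zeta\in U$. The weak type estimate implies
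\begin{equation}\label{local}
\big(\operatorname{Av}|\widehat{f\mu}(\zeta/\delta)|^r\big)^{1/r}\lc\delta^{\alpha/2}\|f\|_{L^2(\mu)},\qquad0<\delta<1 .
\end{equation}

For small $\delta$, let $V$ be the set of $v\in\delta\Z^d$ within distance $\sqrt d\,\delta$ of $\supp\mu$. Put $B_v=B(v,2\sqrt d\,\delta)$ and $f_v=\mathbf 1_{B_v}/\mu(B_v)$. Then $\mu(B_v)\approx\delta^\alpha$, and
\[
\widehat{f_v\mu}(\zeta/\delta)=e(-v\cdot\zeta/\delta)\,u_v(\zeta),
\]
where the $u_v$ are equicontinuous and $1/2\le|u_v|\le1$ on $U$.

Fix an integer $N$. We color $V$ so that $\sup_U|u_v-u_{v'}|\le2^{-N}$ whenever $v$ and $v'$ have the same color. The number of colors can be bounded independently of $\delta$. Fix $\vartheta$ with
\[
2^{r/2}<\vartheta<\int_0^1|1+e(t)|^r\,dt,
\]
which is possible because $r>2$.

\smallskip
{\it Claim.} For $0\le j\le N$ there is $D_j$ with the following property. For all small $\delta$, every ball $B(x,D_j\delta)$ with $x\in\supp\mu$ contains a monochromatic subset of $V$ of the form
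\[
\Big\{v_0+\delta\sum_{i\le j}\epsilon_ih_i:\ \epsilon_i\in\{0,1\}\Big\},\qquad h_i\in\Z^d .
\]
Its $2^j$ points have pairwise disjoint balls $B_v$, and
\[
\operatorname{Av}\prod_{i\le j}|1+e(h_i\cdot\zeta)|^r\ge\vartheta^j .
\]

\smallskip
The case $j=0$ is clear. Assume the claim for $j$. Since $|h_i|\le2D_j$, the color and the tuple $(h_1,\dots,h_j)$ have a bounded number of possible values. By the Riemann--Lebesgue lemma there is $T>4\sqrt d$ such that each of these tuples, extended by any $h_{j+1}$ with $|h_{j+1}|\ge T$, satisfies the inequality for $j+1$.

By regularity, for $D$ large and $\delta$ small, the ball $B(x,D\delta)$ contains $\gc(D/(T+2D_j))^\alpha$ points of $\supp\mu$ which are $(T+2D_j)\delta$-separated. If $D$ is large enough, the sets attached to two of these points have the same color and the same tuple. Their union proves the claim for $j+1$, with $D_{j+1}=D+D_j$.

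Let $f=\sum f_v$, the sum being over the set given by the claim for $j=N$. Then $\|f\|_{L^2(\mu)}\approx2^{N/2}\delta^{-\alpha/2}$, and on $U$
\[
|\widehat{f\mu}(\zeta/\delta)|\ge\tfrac12\prod_{i\le N}|1+e(h_i\cdot\zeta)|-1 .
\]
By \eqref{local}, $\frac12\vartheta^{N/r}-1\lc2^{N/2}$, with a constant independent of $N$. This is false for large $N$.

Finally, \eqref{upper} with $b=0$ would give $\cN(\mu,A)\lc|A|^{1-\alpha/d}$ for $|A|\ge1$. By Lemma \ref{rearr} this implies the weak type estimate, which we have just excluded. \qed

\smallskip
\noindent{\it Remark.} The logarithm in \eqref{power} can be removed if one gives up the lower regularity of the measure. In \S\ref{sec:diffeo}, take $\nu$ to be $\alpha$-upper regular and $X_n(t)=n^a2^{-n}Y_n(2^nt)$, where $\alpha(a-1)>12$. Then $R_n\approx n^{1-a}2^n$, so $\sum_nn^{11}\ka_nR_n^\alpha<\infty$. Theorem \ref{main} gives
\[
\cN(\mu,w)\lc\sup_{r\ge1}r^{-\alpha}w^*(r)
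\]
for all weights. The map $X$ is H\"older continuous of every order less than one, so it does not increase the Hausdorff dimension of the support.

\appendix
\section{Standard probabilistic estimates}

\begin{lemma}\label{conc}
Let $Z_1,\dots,Z_N$ be independent, $S=\sum_iZ_i$, and $t>0$.

(i) If $0\le Z_i\le a$ and $0<\eps\le1$, then
\[
\bbP\big(|S-\mathbb ES|>\eps\,\mathbb ES+2at/\eps\big)\le2e^{-t}.
\]

(ii) If the $Z_i$ are complex, with mean zero and $|Z_i|\le a_i$, then
\[
\bbP\Big(|S|>2\big(t\textstyle\sum_ia_i^2\big)^{1/2}\Big)\le4e^{-t}.
\]
\end{lemma}

\begin{proof}
In (i) the variance of $S$ is at most $a\mathbb ES$. By Bernstein's inequality \cite[Ch.~2]{BLM}, $|S-\mathbb ES|\le(2at\,\mathbb ES)^{1/2}+2at/3$ except with probability $2e^{-t}$. Now use $(2at\,\mathbb ES)^{1/2}\le\eps\,\mathbb ES+at/(2\eps)$. Part (ii) is Hoeffding's inequality, applied to the real and imaginary parts.
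\end{proof}

\begin{lemma}\label{gauss}
Let $Y_n$, $n\ge1$, be copies of a centered stationary Gaussian field on $\R^k$ with $C^\infty$ covariance. They have $C^\infty$ versions, and almost surely, for all $j\ge0$ and $T>0$,
\[
\sup_{n\ge1}\,n^{-1/2}\sup_{|u|\le T2^n}|\nabla^jY_n(u)|<\infty .
\]
\end{lemma}

\begin{proof}
Smoothness follows from Kolmogorov's criterion, applied to the mean square derivatives. By Fernique's theorem, the supremum of $|\nabla^jY_n|$ over a unit cube exceeds $t$ with probability at most $Ce^{-ct^2}$. Cover the ball by $O(2^{kn})$ unit cubes, let $t$ be a large multiple of $\sqrt n$, and apply the Borel--Cantelli lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.-G. Bak and A. Seeger, {\it Extensions of the Stein--Tomas theorem}, Math. Res. Lett. 18 (2011), 767--781.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration inequalities}, Oxford University Press, 2013.

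\bibitem{B1} J. Bourgain, {\it Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. 162 (1989), 227--245.

\bibitem{B2} J. Bourgain, {\it An improved estimate in the restricted isometry problem}, Lecture Notes in Math. 2116, Springer, 2014, 65--70.

\bibitem{Ca} H. Cairo, {\it A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CZ} H. Cairo and R. Zhang, {\it Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, preprint, 2025.

\bibitem{CFO1} M. Carnovale, J. M. Fraser and A. E. de Orellana, {\it $L^2$ restriction estimates from the Fourier spectrum}, arXiv:2412.14896.

\bibitem{CFO2} M. Carnovale, J. M. Fraser and A. E. de Orellana, {\it Fourier restriction estimates based on $L^q$-dimensions: beyond Stein--Tomas}, arXiv:2606.07143.

\bibitem{Ch} X. Chen, {\it Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem}, Trans. Amer. Math. Soc. 368 (2016), 1959--1977.

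\bibitem{CS} X. Chen and A. Seeger, {\it Convolution powers of Salem measures with applications}, Canad. J. Math. 69 (2017), 284--320.

\bibitem{Chr} M. Christ, {\it On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. 287 (1985), 223--238.

\bibitem{Dr} S. W. Drury, {\it Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier 35 (1985), 117--123.

\bibitem{Ek} F. Ekstr\"om, {\it Fourier dimension of random images}, Ark. Mat. 54 (2016), 455--471.

\bibitem{HL} K. Hambrook and I. \L aba, {\it On the sharpness of Mockenhaupt's restriction theorem}, Geom. Funct. Anal. 23 (2013), 1262--1277.

\bibitem{Ha} K. E. Hare, {\it Arithmetic properties of thin sets}, Pacific J. Math. 131 (1988), 143--155.

\bibitem{HR} I. Haviv and O. Regev, {\it The restricted isometry property of subsampled Fourier matrices}, Lecture Notes in Math. 2169, Springer, 2017, 163--179.

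\bibitem{Ka} J.-P. Kahane, {\it Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{LW} I. \L aba and H. Wang, {\it Decoupling and near-optimal restriction estimates for Cantor sets}, Int. Math. Res. Not. 2018, 2944--2966.

\bibitem{Mi} T. Mitsis, {\it A Stein--Tomas restriction theorem for general measures}, Publ. Math. Debrecen 60 (2002), 89--99.

\bibitem{Mo} G. Mockenhaupt, {\it Salem sets and restriction properties of Fourier transforms}, Geom. Funct. Anal. 10 (2000), 1579--1587.

\bibitem{RV} M. Rudelson and R. Vershynin, {\it On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. 61 (2008), 1025--1045.

\bibitem{SS} P. Shmerkin and V. Suomala, {\it Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. 251 (2018), no. 1195.

\end{thebibliography}
\end{document}
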